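\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathbb{L}_7}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\setcore}{setcore}
\DeclareMathOperator{\cuboid}{cuboid}
\DeclareMathOperator{\cocycle}{cocycle}
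\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\up}{up}

\title{Lifting minors from the core of a clean tangled clutter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{core} of a clean tangled clutter $\C$ consists of the members used by its fractional packings of value two, and it is encoded by a set of $0-1$ points, the \emph{setcore}. Abdi, Cornu\'ejols and Superdock showed that if the setcore spans a simplex of dimension more than three, then the setcore comes from a binary projective geometry and $\C$ has the lines of the Fano plane as a minor.

We remove the hypothesis of their minor theorem and determine its best possible conclusion. First, in every clean tangled clutter, a Fano minor of the core yields a Fano minor of the clutter. Secondly, if the core has the cuboid of a $3$-connected binary matroid with at least four elements as a minor, then $\C$ has a minor whose core is exactly that cuboid. Finally, for each dimension more than three, we list all the minor-minimal clean tangled clutters whose setcore spans a simplex of that dimension. It follows that such a simplex forces the cuboid of the next smaller projective geometry as a minor, though not the cuboid of its own, and that the minors forced by large simplices are precisely the binary clutters.
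\end{abstract}

\section{Introduction}

Let $\C$ be a \emph{clutter} over a finite \emph{ground set} $V$, that is, a family of pairwise incomparable subsets of $V$, called \emph{members}. A \emph{cover} is a set that meets all the members, $\tau(\C)$ is the least size of a cover, and the minimal covers form the \emph{blocker} $b(\C)$, which determines $\C$. For disjoint $I,J\subseteq V$, the \emph{minor} $\C\setminus I/J$ consists of the minimal sets $C-J$ with $C\in\C$ and $C\cap I=\emptyset$. Its ground set is $V-(I\cup J)$, and a subset $B$ of it is a cover exactly when $B\cup I$ is a cover of $\C$.

A \emph{delta} has elements $a_1,\ldots,a_n$, $n\geq 3$, and members $\{a_2,\ldots,a_n\}$ and $\{a_1,a_i\}$, $i\geq 2$. An \emph{extended odd hole} has an odd number $n\geq5$ of elements, and its smallest members are the edges of an $n$-cycle. A clutter is \emph{clean} if none of its minors is a delta or the blocker of an extended odd hole. It is \emph{tangled} if $\tau(\C)=2$ and the covers of size two have union $V$. A \emph{fractional packing} gives nonnegative weights to the members, with total weight at most one on each element; its \emph{value} is the sum of the weights. Our starting point is the following.

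\begin{theorem}[\cite{AL,ACL}]\label{dense}
A clean clutter $\C$ with $\tau(\C)\geq 2$ has a fractional packing of value two.
\end{theorem}

\subsection{The core and its Fano minors}

Let $\C$ be clean and tangled. Its \emph{core}, $\core(\C)$, is the family of members that get positive weight in some fractional packing of value two. The covers of size two are the edges of a bipartite graph $G(\C)$. We denote its components by $K_e$, $e\in E$, and the two \emph{sides} of $K_e$ by $U_e^0,U_e^1$. For $a\in\{0,1\}^E$ put $X(a):=\bigcup_{e\in E}U_e^{a_e}$. The \emph{setcore} is
$$\setcore(\C):=\{a\in\{0,1\}^E: X(a)\in \C\}.$$
It is defined up to relabeling components and swapping sides. For $S\subseteq\{0,1\}^E$, let $\cuboid(S)$ be the clutter over $E\times\{0,1\}$ with members $\{(e,a_e):e\in E\}$, $a\in S$. We write $\PP_k$ for the cuboid of the cocycle space of the binary projective geometry $PG(k-1,2)$; thus $\PP_2$ is the clutter $Q_6$ of the triangles of $K_4$. The lines of the Fano plane form the clutter
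$$\LL:=\{123,\,145,\,167,\,247,\,256,\,346,\,357\}.$$

\begin{theorem}[Abdi, Cornu\'ejols and Superdock {\cite[Theorem 2.9, Lemma 2.8, Theorems 1.7 and 1.8]{ACS}}]\label{ACS}
Let $\C$ be a clean tangled clutter with setcore $S$.
\begin{enumerate}[(i)]
\item $\core(\C)=\{X(a):a\in S\}$. Two elements lie in the same members of the core if, and only if, they lie in the same side of a component.
\item $\conv(S)$ is a simplex if, and only if, $S$ is the cocycle space of $PG(k-1,2)$ for some $k\geq1$. Its dimension is then $2^k-1$.
\item If $\conv(S)$ is a simplex of dimension more than three, then $\C$ has an $\LL$ minor.
\end{enumerate}
\end{theorem}

In the situation of (iii), the core plainly has an $\LL$ minor. The difficulty, pointed out in \cite[\S1.3]{ACS}, is that the members outside the core could destroy it. Our first result says that they never destroy all the Fano minors, whatever the setcore is.

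\begin{theorem}[proved in \S\ref{sec:fano}]\label{main-fano}
Let $\C$ be a clean tangled clutter. If $\core(\C)$ has an $\LL$ minor, then so does $\C$.
\end{theorem}

This is not a general feature of minors. We see in \S\ref{sec:apps} that the statement fails for $Q_6$, and also for $b(\mathbb{O}_5)$, where $\mathbb{O}_5$ is the clutter of the odd circuits of $K_5$.

The closest earlier results that we know of transfer other information between a clutter and its core. Abdi, Cornu\'ejols, Huynh and Lee~\cite{ACHL} proved that an ideal tangled clutter has an ideal core. So a non-ideal core makes $\C$ non-ideal, but this does not identify a minor. The theorem on monochromatic covers \cite[Theorem 5.2]{ACS} and the min-max relation recorded in \cite[Theorem 6.1]{ACS} relate smallest covers of a certain kind to the setcore; our Lemma~\ref{flat} is in the same spirit.

\subsection{Binary matroids}

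Our second result replaces the Fano plane by any $3$-connected binary matroid with at least four elements.

\begin{theorem}[proved in \S\ref{sec:binary}]\label{main-binary}
Let $M$ be a $3$-connected binary matroid with at least four elements, and let $\C$ be a clean tangled clutter. If $\core(\C)$ has $\cuboid(\cocycle(M))$ as a minor, then $\C$ has a clean tangled minor whose core is equal to $\cuboid(\cocycle(M))$.
\end{theorem}

The minor has just two elements for each element of $M$. The bound of four cannot be lowered, since the statement is false when $M$ is a triangle (\S\ref{sec:apps}).

\subsection{Simplices}

For projective geometries we can say exactly what this minor looks like. Let $M$ be a simple binary matroid over $E$, and let $V:=E\times\{0,1\}$. A \emph{pair} is a set $\{(e,0),(e,1)\}$. An \emph{odd circuit} is a set $\{(e,1-y_e):e\in B\}$, where $B$ is a circuit of $M$ and $\sum_{e\in B}y_e$ is odd. It is \emph{spanning} if $B$ spans $M$. A partial assignment extends to a cocycle unless it has odd sum on some circuit. Hence the minimal covers of $\cuboid(\cocycle(M))$ are the pairs and the odd circuits.

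\begin{definition}
A \emph{relaxation} of $\cuboid(\cocycle(M))$ is a family of the form
$$\cuboid(\cocycle(M))\cup\{V-O:O\in\B\},$$
where $\B$ is any set of spanning odd circuits, possibly empty.
\end{definition}

\begin{theorem}[proved in \S\ref{sec:simplex}]\label{main-simplex}
Let $k\geq3$.
\begin{enumerate}[(i)]
\item The clean tangled clutters whose core is equal to $\PP_k$ are precisely the relaxations of $\PP_k$.
\item Let $\C$ be a clean tangled clutter whose setcore spans a simplex of dimension $2^k-1$, or more generally whose core has a $\PP_k$ minor. Then $\C$ has a relaxation of $\PP_k$ as a minor.
\item Every relaxation of $\PP_k$ has a $\PP_{k-1}$ minor, but only $\PP_k$ itself has a $\PP_k$ minor.
\end{enumerate}
\end{theorem}

A setcore of dimension $r$ needs at least $2r$ elements. So the relaxations of $\PP_k$ are exactly the minor-minimal clean tangled clutters whose setcore spans a simplex of dimension $2^k-1$, and the conclusion of (ii) is best possible. Whereas Theorem~\ref{ACS}~(iii) provides one minor on seven elements, we obtain every binary clutter once the dimension is large enough (Corollary~\ref{unavoidable}).

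We do not settle the conjecture of \cite{ACS} that every clean tangled clutter embeds a projective geometry; see \S\ref{sec:future}.

\subsection{Outline of the paper}

In \S\ref{sec:centered}, we restate cleanness as a property of point sets that survives the passage to the core. In \S\ref{sec:fano}, we prove Theorem~\ref{main-fano}. In \S\ref{sec:binary}, after some preparation on matroids, we prove Theorem~\ref{main-binary}. In \S\ref{sec:simplex}, we prove Theorem~\ref{main-simplex} and give applications and examples. We close in \S\ref{sec:future} with open problems.

\section{Centered sets}\label{sec:centered}

In this section, we develop the tool behind all three proofs. We identify subsets of $V$ with points of $\{0,1\}^V$, and write $\up(\C)$ for the set of points that contain a member of $\C$. A \emph{literal} is a function $x_v$ or $1-x_v$. For nonempty $Y\subseteq\{0,1\}^V$, let $Q(Y)$ be the smallest subcube containing $Y$. A coordinate or literal is \emph{free} in $Q(Y)$ if it is not constant on $Y$, and \emph{fixed} otherwise.

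\begin{definition}
A set $S\subseteq\{0,1\}^V$ is \emph{centered} if for every nonempty $Y\subseteq S$, there is a random point of $S\cap Q(Y)$ in which each free coordinate equals $1$ with probability $\frac12$. We call it a \emph{central point for $Y$}.
\end{definition}

By an \emph{outcome} of a random point we always mean one of positive probability. Taking expectations gives the following, which we use constantly.

\begin{remark}\label{tight}
If two literals $\lambda,\lambda'$ are free in $Q(Y)$, and $\lambda+\lambda'\geq1$ holds on $S\cap Q(Y)$, then every outcome of a central point for $Y$ satisfies $\lambda+\lambda'=1$.
\end{remark}

The next lemma is essentially a reformulation of Theorem~\ref{dense}.

\begin{lemma}\label{clean}
The following are equivalent for a clutter $\C$:
\begin{enumerate}[(i)]
\item $\C$ is clean;
\item for every non-cover $I$, there is a random member disjoint from $I$ that contains $v$ with probability at most $\frac12$ whenever $I\cup\{v\}$ is a non-cover;
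\item $\up(\C)$ is centered.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (i)$\Rightarrow$(ii)} Let $J$ be the set of $v$ such that $I\cup\{v\}$ is a cover. The clean minor $\C\setminus I/J$ has no cover of size at most one. If $\emptyset$ is a member of it, take a member of $\C$ inside $J$. Otherwise, halve the packing from Theorem~\ref{dense}, and replace each member of the minor by a member of $\C$ that gives rise to it.

{\bf (ii)$\Rightarrow$(iii)} Given $Y$, let $I$ be the set of coordinates fixed to $0$. If $v$ is free, then $I\cup\{v\}$ is a non-cover. Take the random member from (ii), add the coordinates fixed to $1$, and add free coordinates at random to bring their probabilities up to $\frac12$.

{\bf (iii)$\Rightarrow$(i)} Suppose $\N=\C\setminus I/J$ is a delta or the blocker of an extended odd hole, with $n$ elements. Let $Y$ consist of the points of $\up(\C)$ that avoid $I$ and contain $J$. As $\tau(\N)\geq2$, all the elements of $\N$ are free in $Q(Y)$. So for any nonnegative weights, some member of $\N$ has at most half of the total weight. For the blocker of an extended odd hole, this fails with unit weights. For a delta, give $a_1$ weight $n-2$ and the other elements weight $1$; each member then weighs $n-1$ out of $2n-3$.
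\end{proof}

\begin{lemma}\label{closure}
If $S$ is centered, then so is each of the following: the intersection of $S$ with a subcube; the projection of $S$ onto some coordinates; and the set $\{x\in S:\lambda+\lambda'=1\}$, where $\lambda,\lambda'$ are literals such that $\lambda+\lambda'\geq 1$ holds on $S$.
\end{lemma}
\begin{proof}
The first is immediate. For the second, lift $Y$ to $S$ and project a central point. For the third, let $Y$ lie in the new set. Either $\lambda,\lambda'$ are both fixed in $Q(Y)$, with sum one, or both are free and Remark~\ref{tight} applies. In either case, a central point for $Y$ in $S$ stays in the new set.
\end{proof}

Let $\C$ be clean and tangled. Each element of $X(a)$ has a neighbour in $G(\C)$ outside $X(a)$, so $X(a)$ contains a member only if it is one. Together with Theorem~\ref{ACS}~(i), this gives the following.

\begin{remark}\label{core}
$\core(\C)$ is obtained from $\up(\C)$ by turning the valid inequalities $x_u+x_v\geq1$, for the edges $uv$ of $G(\C)$, into equations. In particular, $\core(\C)$ is centered.
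\end{remark}

\section{Lifting the Fano plane}\label{sec:fano}

In this section, we prove Theorem~\ref{main-fano} by undoing the equations of Remark~\ref{core} one at a time.

Given literals $\lambda_1,\ldots,\lambda_7$, the \emph{trace} of a point $x$ is $\{i:\lambda_i(x)=1\}$. A \emph{Fano model} in a set $S$ consists of a subcube $Q$ and seven literals such that
\begin{itemize}
\item[(F1)] the trace of every point of $S\cap Q$ contains a line of $\LL$, and
\item[(F2)] every line of $\LL$ is the trace of a point of $S\cap Q$.
\end{itemize}
Since $b(\LL)=\LL$, a trace contains a line exactly when it meets all the lines. By (F2), the seven literals belong to distinct coordinates, none of which is fixed by $Q$.

\begin{lemma}\label{step}
Let $S$ be centered, and let $\mu,\mu'$ be literals such that $\mu\leq\mu'$ holds on $S$. If $\{x\in S:\mu=\mu'\}$ has a Fano model, then so does $S$.
\end{lemma}
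\begin{proof}
After intersecting $S$ with the subcube of the model, we may assume that this subcube is the whole cube. Partition $S$ into $S_0,S_1,P$, where $\mu=\mu'=b$ on $S_b$, and $(\mu,\mu')=(0,1)$ on $P$. Say that a subset of $\{1,\ldots,7\}$ \emph{covers} $S_b$ if it meets the trace of every point of $S_b$.

\begin{claim}
Take any seven literals that satisfy (F1) on $S_0\cup S_1$. If the trace of some $p\in P$ misses a line $\{i,j,l\}$, then $\{i,j\}$ covers $S_0$ or $S_1$.
\end{claim}
\begin{cproof}
Otherwise there are $p_0\in S_0$ and $p_1\in S_1$ whose traces miss $\{i,j\}$, and hence contain $l$. In $Q(\{p,p_0,p_1\})$, the literals $\lambda_i,\lambda_j$ are fixed to $0$, while $\lambda_l,\mu,\mu'$ are free. By Remark~\ref{tight}, a central point always has $\mu=\mu'$. It also has an outcome with $\lambda_l=0$. This is a point of $S_0\cup S_1$ that violates (F1).
\end{cproof}

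Each $S_b$ is the intersection of $S$ with a subcube, so we may assume that neither has all seven lines as traces. We may also assume that the trace of some point of $P$ misses a line. By Claim~1, two of the three $2$-subsets of this line cover the same $S_b$. Replacing $(\mu,\mu')$ by $(1-\mu',1-\mu)$ swaps $S_0$ and $S_1$. So by symmetry we may assume that the line is $123$, and that $12$ and $13$ cover $S_1$. The lines $247,256,346,357$ are then not traces in $S_1$, so they are traces in $S_0$.

\begin{claim}
$23$ covers $S_0$.
\end{claim}
\begin{cproof}
Otherwise $23$ covers $S_1$ by Claim~1, so $145$ and $167$ are traces in $S_0$ as well. Take a central point for three points of $S_0$ with traces $145,256,346$. Its outcomes lie in $S_0$. Here $\lambda_7$ is fixed to $0$ and $\lambda_1,\ldots,\lambda_6$ are free. By (F1) and Remark~\ref{tight}, its trace has exactly one element from each of $16$, $24$ and $35$, so it is one of $123,145,256,346$. The expected number of elements from $\{1,2,3\}$ is $\frac32$, so $123$ must occur. Thus all seven lines are traces in $S_0$, a contradiction.
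\end{cproof}

\begin{claim}
$45$ and $67$ cover $S_0$.
\end{claim}
\begin{cproof}
The automorphism $(4\,6)(5\,7)$ of $\LL$ shows that it suffices to treat $45$. Suppose the trace of $q\in S_0$ misses $45$. Take a central point for $q$ and two points of $S_0$ with traces $256,357$. Here $\lambda_4$ is fixed to $0$, and $\lambda_2,\lambda_3,\lambda_5,\lambda_6,\lambda_7$ are free. By (F1), Claim~2 and Remark~\ref{tight}, its trace has exactly one element from each of $27$, $23$ and $36$. An outcome with $\lambda_5=0$ therefore has its trace inside $126$ or $137$, contrary to (F1).
\end{cproof}

Now replace $\lambda_1$ by $\mu'$. This removes $1$ from the traces in $S_0$ and adds it to those in $S_1$. By Claims~2 and~3, (F1) still holds on $S_0\cup S_1$. The same claims show that the three lines through $1$ were not traces in $S_0$. So they were, and still are, traces in $S_1$. The other four lines are still traces in $S_0$. Thus (F2) holds.

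It remains to check (F1) on $P$. The new trace of $p\in P$ contains $1$. Suppose it misses a line $\{i,j,l\}$. The two other lines through $l$ miss $\{i,j\}$, and exactly one of them contains $1$. So one is a trace in $S_1$ and the other a trace in $S_0$, contrary to Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fano}]
An $\LL$ minor $\core(\C)\setminus I/J$ gives a Fano model in $\core(\C)$: fix $I$ to $0$, and use the literals $x_v$ of the seven remaining elements. Impose the equations of Remark~\ref{core} one at a time. By Lemmas~\ref{clean} and~\ref{closure}, all the intermediate sets are centered. Repeated use of Lemma~\ref{step}, with $\mu=1-x_u$ and $\mu'=x_v$, now gives a Fano model in $\up(\C)$, with subcube $Q$ say.

No literal $\lambda_i$ of this model has the form $1-x_v$. For otherwise, adding $v$ to a point whose trace is a line through $i$ would give a point of $\up(\C)\cap Q$ with a trace of size two. So the literals correspond to seven elements of $\C$. Delete the elements that $Q$ fixes to $0$, and contract all the others apart from these seven. By (F1) and (F2), the resulting minor is $\LL$.
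\end{proof}

\section{Lifting binary matroids}\label{sec:binary}

In this section, we first show that the cocycle space of a $3$-connected binary matroid is rigid among centered sets. We then shrink the components of $G(\C)$ one at a time, and prove Theorem~\ref{main-binary}.

\subsection{A primer on non-separating cocircuits}

We use the terminology of Oxley~\cite{Oxley}. Throughout this subsection and the next, $M$ is a $3$-connected binary matroid over $E$ with $|E|\geq4$, of rank $k$, and $A:=\cocycle(M)$. Then $M$ and its dual are simple and have rank at least three. We regard the elements as vectors spanning $GF(2)^k$. A cocycle is then a linear functional, which we also identify with its support in $E$.

A cocircuit $d$ is \emph{non-separating} if $M\setminus d$ is connected, and a circuit $B$ is \emph{non-separating} if $M/B$ is connected. In the latter case $|E-B|\geq2$, so $M/B$ has no loop and $B$ is a flat. We need the following refinement of a theorem of Bixby and Cunningham~\cite{BC}.

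\begin{theorem}[Lemos~\cite{Lemos}; see {\cite[Theorem 1.2(a)]{Costalonga}}]\label{lemos}
For each $e\in E$, the non-separating cocircuits that avoid $e$ span the space of all cocycles that avoid $e$.
\end{theorem}

Dually, the non-separating circuits that avoid $e$ span the cycle space of $M\setminus e$. Applying the theorem to two different elements also shows that the non-separating cocircuits span $A$.

\begin{lemma}\label{two}
Let $N$ be a connected binary matroid, and let $g,h$ be nonzero vectors in the span of its elements. Then some hyperplane of $N$ spans neither $g$ nor $h$.
\end{lemma}
\begin{proof}
Given a basis, let $P,R$ be the supports of $g,h$ in it. The fundamental graph of the basis joins each non-basic element to the basic elements in its expansion. It is connected because $N$ is. Choose the basis and a path $b_0,f_1,b_1,\ldots,f_m,b_m$ from $P$ to $R$ so that $m$ is minimum.

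Suppose $m\geq1$. Then $b_0\notin R$, $b_1\notin P$, and none of $f_2,\ldots,f_m$ is adjacent to $b_0$. Exchanging $b_0$ for $f_1$ leaves the expansions of $h,f_2,\ldots,f_m$ unchanged, and brings $b_1$ into the expansion of $g$. This contradicts the choice of $m$. So $b_0\in P\cap R$, and the other basic elements span the desired hyperplane.
\end{proof}

\begin{lemma}\label{partner}
Let $d$ be a non-separating cocircuit of $M$, and let $g$ be a nonzero vector with $d(g)=0$. Then there is a cocycle $d'$ with $d'(g)=1$ such that $E-(d\cup d')$ has rank $k-2$, the sets $d\cap d'$ and $d-d'$ are nonempty, and $|d'-d|\geq2$.
\end{lemma}
\begin{proof}
The hyperplane $H:=E-d$ is connected and spans the kernel of $d$. Let $h$ be the sum of two distinct elements of $d$; it is a nonzero vector in this kernel. By Lemma~\ref{two}, some hyperplane $Z$ of $M|H$ spans neither $g$ nor $h$. Let $d'$ be a functional that vanishes on $Z$ but not on all of $H$. Then $E-(d\cup d')=Z$ and $d'(g)=d'(h)=1$. As $d'(h)=1$, both $d\cap d'$ and $d-d'$ are nonempty. Finally, $d'-d=H-Z$ is a cocircuit of a connected matroid with at least two elements, so it has size at least two.
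\end{proof}

\subsection{Some lemmas}

A \emph{tetrahedron} is a set $\Pi=a+\{0,d,d',d+d'\}$ of $0-1$ points, with addition modulo $2$, where $d\cap d'$, $d-d'$ and $d'-d$ are all nonempty. Any three of its points generate the subcube $Q(\Pi)$. By looking at one coordinate from each of these three sets, we see that the only distribution on $\Pi$ whose mean is the center of $Q(\Pi)$ is the uniform one. Hence:

\begin{remark}\label{three}
If $S$ is centered and $S\cap Q(\Pi)\subseteq\Pi$, then $|S\cap\Pi|\neq3$.
\end{remark}

For $d,d'$ as in Lemma~\ref{partner} and any $a\in A$, the set $\Pi=a+\{0,d,d',d+d'\}$ is a tetrahedron. Moreover $A\cap Q(\Pi)=\Pi$, because the fixed coordinates have rank $k-2$.

\begin{lemma}\label{letter}
Let $T\subseteq A\times\{0,1\}$ be centered, and put $A_b:=\{a:(a,b)\in T\}$. If $A_0\cup A_1=A$ and neither set equals $A$, then $A_0,A_1$ are complementary affine hyperplanes of $A$.
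\end{lemma}
\begin{proof}
Take a tetrahedron $\Pi$ as above. As $A_b$ is centered, $|A_b\cap\Pi|\neq3$. Suppose $|A_b\cap\Pi|=1$. A central point for the points of $T$ over $\Pi$ projects to the uniform distribution on $\Pi$, yet its last coordinate is $b$ with probability $\frac12$. This is impossible. So $|A_b\cap\Pi|$ is even.

Let $f:A\to GF(2)$ be the indicator of $A_b$, and let $d$ be a non-separating cocircuit. We have shown that $f(a)+f(a+d)$ is unchanged when we add to $a$ any $d'$ from Lemma~\ref{partner}. It is also unchanged when we add $d$. By that lemma, no nonzero vector is annihilated by $d$ and all these $d'$, so they span $A$. Hence $f(a)+f(a+d)$ is constant. Since the non-separating cocircuits span $A$, the function $f$ is affine. Thus $A_0$ and $A_1$ are affine hyperplanes, and they are complementary because their union is $A$.
\end{proof}

Next we show that the circuits without chords give covers of the whole clutter.

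\begin{lemma}\label{flat}
Let $\C$ be a clean tangled clutter with setcore $A$, and let $B$ be a circuit of $M$ that is a flat.
\begin{enumerate}[(i)]
\item Let $f\in B$, $a\in A$ and $I:=\bigcup_{e\in B-\{f\}}U_e^{1-a_e}$. Then $I\cup\{u\}$ is a cover of $\C$ for some $u\in U_f^{a_f}$.
\item If $y\in\{0,1\}^B$ has odd sum, then $\bigcup_{e\in B}U_e^{1-y_e}$ is a cover of $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf (i)} Suppose not. Let $Y$ be the set of points of $\up(\C)$ that avoid $I$; it contains $X(a)$ and $V-I$. For $e\in B-\{f\}$, every point of $Y$ meets $K_e$ in exactly $U_e^{a_e}$. All the other elements are free in $Q(Y)$. For $K_f$, this follows from our assumption and from $X(a)\in Y$. For $K_e$ with $e\notin B$, it holds because $B$ does not span $e$, so the cocycles that agree with $a$ on $B$ take both values at $e$.

By Remark~\ref{tight} and the connectivity of the components, every outcome of a central point for $Y$ has the form $X(a')$, where $a'\in A$ agrees with $a$ on $B-\{f\}$. But then $a'_f=a_f$ always, although the elements of $K_f$ are free, a contradiction.

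{\bf (ii)} Apply (i) to any $f\in B$ and any $a\in A$ that agrees with $y$ on $B-\{f\}$. Here $a_f=1-y_f$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{shrink}
Let $\C$ be a clean tangled clutter with setcore $A$, and let $e\in E$.
\begin{enumerate}[(i)]
\item $\C/K_e$ is clean and tangled, with setcore $\cocycle(M\setminus e)$.
\item There are $u^0\in U_e^0$ and $u^1\in U_e^1$ such that $\C/(K_e-\{u^0,u^1\})$ is clean and tangled, with setcore $A$.
\end{enumerate}
In both minors, the components other than $K_e$ are unchanged.
\end{lemma}
\begin{proof}
For $y\in\{0,1\}^{E-\{e\}}$ write $X(y):=\bigcup_{f\neq e}U_f^{y_f}$, and for $W\subseteq K_e$ put
$$F(W):=\{y: W\cup X(y)\in\up(\C)\}.$$
Let $A^b:=F(U_e^b)$; this is the projection of $\{a\in A:a_e=b\}$ onto $E-\{e\}$. Then $A^0\cup A^1=\cocycle(M\setminus e)$, and $A^0\cap A^1=\emptyset$ because $e$ is not a coloop. Each $F(W)$ is centered. Indeed, it arises from $\up(\C)$ by fixing $K_e-W$ to $0$, imposing the equations of the edges outside $K_e$, and projecting.

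\begin{claim}
$F(K_e)=A^0\cup A^1$.
\end{claim}
\begin{cproof}
The inclusion $\supseteq$ is clear. By Lemma~\ref{flat}~(ii), each $y\in F(K_e)$ has even sum on every non-separating circuit that avoids $e$. These circuits span the cycle space of $M\setminus e$, so $y\in\cocycle(M\setminus e)$.
\end{cproof}

\begin{claim}
For each $b\in\{0,1\}$, there is $u^b\in U_e^b$ such that $F(K_e-\{u^b\})=A^{1-b}$.
\end{claim}
\begin{cproof}
Let $B$ be a shortest circuit through $e$. It is a flat, because a chord would split it into two shorter circuits, one of them through $e$. Take $a\in A$ with $a_e=b$, and let $u^b$ be the element given by Lemma~\ref{flat}~(i) with $f=e$. Put $F:=F(K_e-\{u^b\})$. Then $A^{1-b}\subseteq F\subseteq A^0\cup A^1$, and $F$ does not contain the projection of $a$.

Suppose $y\in F\cap A^b$. Let $d$ be a non-separating cocircuit that avoids $e$, and take $d'$ from Lemma~\ref{partner} with $g=e$. Consider $\Pi:=y+\{0,d,d',d+d'\}$ on the coordinates $E-\{e\}$. It is still a tetrahedron, because $e\notin d$ and $|d'-d|\geq2$. As $e\in d'$, its fixed coordinates still have rank $k-2$, so $F\cap Q(\Pi)\subseteq\Pi$. The points $y+d'$ and $y+d+d'$ lie in $A^{1-b}\subseteq F$. So $y+d\in F$ by Remark~\ref{three}.

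Thus $F\cap A^b$ is closed under adding any such $d$. By Theorem~\ref{lemos}, it is empty or equal to $A^b$. It misses the projection of $a$, so it is empty.
\end{cproof}

\begin{claim}
$\{u^0,u^1\}$ is a cover of $\C$.
\end{claim}
\begin{cproof}
Suppose $X\in\up(\C)$ avoids both elements. Let $Y:=\{X\}\cup\{X(a):a\in A,\ a_e=0\}$. In $Q(Y)$, the element $u^1$ is fixed to $0$ and $u^0$ is free. As $M$ is simple, all the elements outside $K_e$ are free as well. Take an outcome of a central point that avoids $u^0$. By Remark~\ref{tight}, it agrees with some $X(y)$ outside $K_e$. Then $y\in F(K_e-\{u^0\})\cap F(K_e-\{u^1\})=A^1\cap A^0=\emptyset$, a contradiction.
\end{cproof}

The covers of a contraction minor are the covers of $\C$ that avoid the contracted elements. So both minors are tangled, and the components other than $K_e$ are unchanged. By Claim~3, the second minor also has the component $\{u^0,u^1\}$. The setcore of the first minor is $F(K_e)$, so Claim~1 gives (i). The setcore of the second consists of the points $(b,y)$ with $y\in F(K_e-\{u^{1-b}\})=A^b$, which gives (ii).
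\end{proof}

\subsection{Proof of Theorem~\ref{main-binary}}

Let $A:=\cocycle(M)$, let $k$ be the rank of $M$, and suppose $\core(\C)\setminus I/J=\cuboid(A)$. We regard the elements $(e,b)$ of this minor as elements of $\C$. Every core member that avoids $I$ satisfies $x_{(e,0)}+x_{(e,1)}\geq1$ for all $e\in E$. Let $T_1$ be the set of those that satisfy all these inequalities with equality. By Remark~\ref{core} and Lemma~\ref{closure}, $T_1$ is centered. The projection $\pi(x):=(x_{(e,1)}:e\in E)$ maps $T_1$ onto $A$.

Choose a minimal subcube $Q$ such that $\pi$ maps $T:=T_1\cap Q$ onto $A$. Then $Q=Q(T)$. Let $I'$ and $J'$ be the sets of coordinates that $Q$ fixes to $0$ and to $1$, and let $R$ be the set of free ones. Note that $I\subseteq I'$ and $E\times\{0,1\}\subseteq R$.

\setcounter{claim}{0}
\begin{claim}
For each $v\in R$, the coordinate $x_v$ is a nonconstant affine function of $\pi(x)$ on $T$.
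\end{claim}
\begin{cproof}
This is clear if $v=(e,1)$ for some $e$. Otherwise, by the minimality of $Q$, neither $T\cap\{x_v=0\}$ nor $T\cap\{x_v=1\}$ is mapped onto $A$. Apply Lemma~\ref{letter} to the projection $\{(\pi(x),x_v):x\in T\}$.
\end{cproof}

\begin{claim}
$\C':=\C\setminus I'/J'$ is clean and tangled, and $\core(\C')=\{X\cap R:X\in T\}$.
\end{claim}
\begin{cproof}
Since $T\subseteq\core(\C)$, each edge of $G(\C)$ lies inside $R$ or joins $I'$ to $J'$. So every element of $R$ is in a cover of $\C'$ of size two. For $X\in T$, the set $X\cap R$ contains a member of $\C'$ and has exactly one end of each edge inside $R$, so it is a member. By Claim~1, the weight $2/|T|$ on each of these members is a fractional packing of value two. Hence $\C'$ is tangled, and these members are in its core.

Conversely, take any fractional packing of $\C'$ of value two. By Complementary Slackness, it puts weight exactly one on each element, and each member $C$ in its support meets each cover of size two exactly once. So $C\cup J'$ lies in $\core(\C)$ by Remark~\ref{core}, and it avoids $I$. It therefore satisfies $x_{(e,0)}+x_{(e,1)}\geq1$. The left-hand side has average one over the packing, so equality holds. Thus $C\cup J'\in T_1\cap Q=T$.
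\end{cproof}

The linear parts of the functions in Claim~1 form a set of nonzero vectors in $GF(2)^k$ that includes $E$. Let $M^+$ be the simple binary matroid on this set. By Claim~2 and Theorem~\ref{ACS}~(i), the components of $G(\C')$ correspond to the elements of $M^+$, and after naming the sides suitably, $\setcore(\C')=\cocycle(M^+)$.

Adding an element that is not a loop, a coloop or parallel to another element preserves $3$-connectivity~\cite{Oxley}. So every restriction of $M^+$ that contains $E$ is $3$-connected. We may therefore apply Lemma~\ref{shrink}~(i) to the elements of $M^+$ outside $E$, one after another, and reach a minor with setcore $A$. We then apply Lemma~\ref{shrink}~(ii) to each $e\in E$ in turn. The result is a clean tangled minor with setcore $A$ in which every side is a single element. Its core is $\cuboid(A)$. \qed

\section{The minimal clutters with a simplicial setcore}\label{sec:simplex}

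In this section, we show that relaxations are clean, prove Theorem~\ref{main-simplex}, and then discuss its consequences and the limits of our results.

\subsection{Relaxations are clean}

\begin{proposition}\label{relax}
Let $M$ be a simple binary matroid of rank $k$ with at least $k+2$ elements, and let $\C_0:=\cuboid(\cocycle(M))$. Every relaxation of $\C_0$ is a clean tangled clutter with core $\C_0$.
\end{proposition}
\begin{proof}
Let $\D$ be the relaxation defined by $\B$. For $O\in\B$ we have $|O|=k+1$. So $V-O$ contains a pair and is not contained in a member of $\C_0$. It contains no member of $\C_0$ either, as $O$ is a cover of $\C_0$. Hence $\D$ is a clutter. Since each $O\in\B$ is a minimal cover of $\C_0$,
\begin{quote}
$(\star)$ the covers of $\D$ are the covers of $\C_0$ that do not belong to $\B$.
\end{quote}
In particular, the minimum covers of $\D$ are the pairs, so $\D$ is tangled. To prove that it is clean, we verify Lemma~\ref{clean}~(ii) for each non-cover $I$.

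If $I\in\B$, then $I\cup\{v\}$ is a cover for all $v\notin I$, and the member $V-I$ will do.

Suppose $I=O-\{z\}$ for some $O\in\B$ and $z\in O$. Then $I$ lies over a basis of $M$. So exactly one member $C$ of $\C_0$ avoids $I$, and $O$ is the only spanning odd circuit containing $I$. Choose $C$ or $V-O$, each with probability $\frac12$. If $I\cup\{v\}$ is a non-cover, then $v\notin C$ or $v=z\notin V-O$, as required.

In the remaining case, $(\star)$ shows that $I$ is a non-cover of $\C_0$, and that $I\cup\{v\}$ is a non-cover of $\D$ only if it is one of $\C_0$. Choose uniformly among the members of $\C_0$ that avoid $I$. They form an affine space, so an element that is not in all of them has probability $0$ or $\frac12$.

Thus $\D$ is clean, and Theorem~\ref{ACS}~(i) gives $\core(\D)=\C_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-simplex}}

Let $E$ be the set of nonzero vectors of $GF(2)^k$, and let $V:=E\times\{0,1\}$. As $k\geq3$, the matroid $PG(k-1,2)$ is $3$-connected and has at least $k+2$ elements.

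{\bf (i)} One direction is Proposition~\ref{relax}. For the other, let $\D$ be clean and tangled with core $\PP_k$. By Theorem~\ref{ACS}~(i), the components of $G(\D)$ are the pairs.

\setcounter{claim}{0}
\begin{claim}
Every odd circuit that is not spanning is a cover of $\D$.
\end{claim}
\begin{cproof}
For triangles this is Lemma~\ref{flat}~(ii). In general, let $O=\{(e,1-y_e):e\in B\}$ be a non-spanning odd circuit, and suppose $X\in\up(\D)$ avoids it. Pick $z\in O$. Let $Y$ consist of $X$ and the members of $\PP_k$ that avoid $O-\{z\}$. Such members exist, and they all contain $z$. In $Q(Y)$, the set $O-\{z\}$ is fixed to $0$, while $z$ is free. Both elements over any $f$ outside the span of $B$ are free as well.

Take an outcome $X'$ of a central point with $z\notin X'$. It avoids $O$. By Remark~\ref{tight}, for each $f$ outside the span of $B$ there is $y_f\in\{0,1\}$ such that $X'$ avoids $(f,1-y_f)$. As odd triangles are covers, we get
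$$y_{f+e}\equiv y_f+y_e\pmod 2$$
for all $e\in B$ and all such $f$. Start at one such $f$ and add the elements of $B$ one at a time. We stay outside the span of $B$ and return to $f$. So $\sum_{e\in B}y_e$ is even, a contradiction.
\end{cproof}

\begin{claim}
If $C\in\D-\PP_k$, then $V-C$ is a spanning odd circuit.
\end{claim}
\begin{cproof}
As $C$ contains no member of $\PP_k$, the set $V-C$ is a cover of $\PP_k$. It is not a cover of $\D$. So it contains no pair, and by Claim~1 it contains a spanning odd circuit $O$, over the circuit $B$ say.

Suppose $V-C$ contains a further element $(g,b)$. Then $g\notin B$, and there is a partition of $B$ into $B_1,B_2$, each with sum $g$ and size at least two. The circuits $B_1\cup\{g\}$ and $B_2\cup\{g\}$ have size at most $k$, so neither is spanning. Since $O$ is odd, one of them carries an odd circuit inside $O\cup\{(g,b)\}$. This contradicts Claim~1.
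\end{cproof}

Hence $\D$ is a relaxation of $\PP_k$.

{\bf (ii)} If the setcore spans a simplex of dimension $2^k-1$, then the core has a $\PP_k$ minor by Theorem~\ref{ACS}~(i) and (ii). Now apply Theorem~\ref{main-binary} and part (i).

{\bf (iii)} Let $H$ be a hyperplane of $PG(k-1,2)$, and contract all the elements outside $H\times\{0,1\}$. No spanning odd circuit lies in $H\times\{0,1\}$. So by $(\star)$, the minor has the same covers as $\PP_{k-1}$, and it is therefore $\PP_{k-1}$. Finally, a relaxation with $\B\neq\emptyset$ has as many elements as $\PP_k$ but more members, so it has no $\PP_k$ minor. \qed

\subsection{An application and two examples}\label{sec:apps}

A clutter is \emph{binary} if its members are the minimal supports of the points of an affine space over $GF(2)$. Minors of binary clutters are binary~\cite{Seymour}.

\begin{corollary}\label{unavoidable}
Let $\N$ be a clutter with $m\geq1$ elements and at least one member. If $\N$ is binary, then it is a minor of every clean tangled clutter whose setcore spans a simplex of dimension at least $2^{2m+2}-1$. If $\N$ is not binary, then no lower bound on the dimension forces an $\N$ minor.
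\end{corollary}
\begin{proof}
The second statement holds because each $\PP_k$ is binary. For the first, by Theorem~\ref{main-simplex} it suffices to find $\N$ as a minor of $\PP_{2m+1}$. Write the affine space of $\N$ as
$$\{(\varphi_i(y)+c_i:1\leq i\leq m):y\in GF(2)^m\},$$
where each $\varphi_i$ is linear, and put $c_0:=0$. Regard the elements of $PG(2m,2)$ as the nonzero linear forms in $y_1,\ldots,y_m,z_0,\ldots,z_m$, so that the cocycles are the evaluations. Delete $(z_i,1-c_i)$ for $0\leq i\leq m$; this leaves the evaluations with $z_i=c_i$ for all $i$. Keep the $m$ elements $(\varphi_i+z_i+z_0,1)$, $1\leq i\leq m$, and contract everything else. The result is $\N$.
\end{proof}

\paragraph{The triangle does not lift.} The clutter $Q$ of \cite[\S1.1]{ACS} is clean and tangled, has eight elements, and its core has a $Q_6$ minor. It is minimally non-packing~\cite{CGM}, so each proper minor with covering number two has two disjoint members. Two disjoint members of a clean tangled clutter lie in its core, and $Q_6$ has no two disjoint members. Hence no minor of $Q$ has core equal to $Q_6$. So Theorem~\ref{main-fano} fails for $Q_6$, Theorem~\ref{main-binary} fails for the triangle, and Theorem~\ref{main-simplex}~(ii) fails for $k=2$.

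\paragraph{The clutter $b(\mathbb{O}_5)$ does not lift.} Let $M$ be the graphic matroid of $K_5$, and let $\D$ be the relaxation in which $\B$ consists of all the odd circuits of size five. By Proposition~\ref{relax}, $\D$ is clean and tangled. Contracting all the elements $(e,1)$ in its core gives $b(\mathbb{O}_5)$.

Suppose $\D$ has a $b(\mathbb{O}_5)$ minor. This minor has ten elements and covering number three, so it retains exactly one element from each of the ten pairs. No element was deleted, since its partner would then be a cover of size one. So the minimal covers of the minor are minimal covers of $\D$. By $(\star)$ these have size $2$, $3$, $4$ or $6$, whereas $\mathbb{O}_5$ has members of size five, a contradiction.

\section{Future directions for research}\label{sec:future}

We have shown that Fano minors always pass from the core to the clutter, and that cuboids of $3$-connected binary matroids with at least four elements do so up to members outside the core. For simplices of dimension more than three, this led to the complete list of minimal clutters. The two examples above suggest a question.

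\begin{question}
For which clutters $\N$ does every clean tangled clutter with an $\N$ minor in its core have an $\N$ minor?
\end{question}

The main open problem remains Conjecture 6.2 of \cite{ACS}: every clean tangled clutter has a subfamily that is obtained from some $\PP_k$ by duplicating elements. Its consequence that there is a dyadic fractional packing of value two was proved in~\cite{ACGT}. We have neither proved nor refuted the conjecture, nor its variant for ideal clutters \cite[Conjecture 6.3]{ACS}. Our arguments start from binary structure that is already present in the core, whereas the conjecture asks for such structure to be found in an arbitrary core.

\end{document}
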